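# A short proof of Berezin–Toeplitz quantization under a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioos, Lu, Ma and Marinescu proved that, on an arbitrary Hermitian manifold, a spectral gap implies both the Bergman kernel expansion and the full Berezin–Toeplitz calculus. We give a short, self-contained proof. A telescoping sum computes the Bergman projection of a smooth symbol times a holomorphic section, to any order. The product formula for Toeplitz operators follows by integration by parts, and the Bergman kernel expansion follows by the mean value property.

## 1. Introduction

### The theorem

Let $(X,\Theta)$ be a Hermitian manifold of dimension $n$, not necessarily complete, with volume form $dv_X=\Theta^n/n!$. Let $(L,h^L)$ be a positive holomorphic line bundle and $(E,h^E)$ a holomorphic Hermitian vector bundle. Put $\omega=\frac{\sqrt{-1}}{2\pi}R^L$.

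Let $\mathcal H_p$ be the space of holomorphic $L^2$ sections of $L^p\otimes E$. Let $P_p$ be the orthogonal projection onto $\mathcal H_p$, with kernel $P_p(x,y)$, and put $T_{f,p}=P_pfP_p$. Let $\mathcal A$ be the algebra of smooth sections of $\operatorname{End}E$ that equal a constant multiple of the identity outside a compact set. The Poisson bracket is $\{f,g\}=dg(\xi_f)$, where $2\pi\,\iota_{\xi_f}\omega=df$.

We write $\bar\partial$ for the maximal extension of the Dolbeault operator and $\bar\partial^*$ for its Hilbert space adjoint. The *spectral gap* hypothesis is that there are $c_0,c_1>0$ such that
$$\|\bar\partial\beta\|^2+\|\bar\partial^*\beta\|^2\ge(c_0p-c_1)\|\beta\|^2\tag{1}$$
for all $p\geq 1$ and all $L^p\otimes E$-valued $(0,1)$-forms $\beta\in\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$.

**Theorem** ([ILMM, Theorem 2.7]). *Assume (1).*

**(A)** *There are $b_r\in C^\infty(X,\operatorname{End}E)$ such that, for every compact $K\subset X$ and all $k,m$,*
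$$\Big\|p^{-n}P_p(x,x)-\sum_{r<k}b_r(x)p^{-r}\Big\|_{C^m(K)}=O(p^{-k}).$$
*Here $b_0=\det(\dot R^L/2\pi)\operatorname{Id}_E$, where $R^L(W,\bar Y)=\langle\dot R^LW,\bar Y\rangle$.*

**(B)** *There are bidifferential operators $C_r$, with $C_0(f,g)=fg$, such that the following hold for $f,g\in\mathcal A$.*

1. *For every $k$, $\big\|T_{f,p}T_{g,p}-\sum_{r<k}p^{-r}T_{C_r(f,g),p}\big\|=O(p^{-k})$. Moreover $C_r(f,g)\in\mathcal A$ and $\operatorname{supp}C_r(f,g)\subset\operatorname{supp}f\cap\operatorname{supp}g$.*
2. *If $f,g$ are scalar, then $[T_{f,p},T_{g,p}]=\frac{\sqrt{-1}}{p}T_{\{f,g\},p}+O(p^{-2})$ in operator norm.*
3. *$\|f\|_\infty-Cp^{-1/2}\le\|T_{f,p}\|\le\|f\|_\infty$ for some $C=C(f)$.*
4. *The $C_r$ can be computed by an algorithm from $\Theta,h^L,h^E$.*

### Previous proofs

On compact manifolds, (A) is due to Catlin [Ca] and Zelditch [Z], following Tian [Ti]. Dai, Liu and Ma [DLM] proved it by analytic localization. The most elementary proofs I know are those of Berman, Berndtsson and Sjöstrand [BBS] and of Hezari, Kelleher, Seto and Xu [HKSX]. Both construct an approximate reproducing kernel and compare it with the true one by Hörmander's estimate. They do not treat (B).

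On compact manifolds, (B) goes back to Bordemann, Meinrenken and Schlichenmaier [BMS], Guillemin [G] and Schlichenmaier [S], who used the Boutet de Monvel–Guillemin theory. Later proofs start from an off-diagonal expansion of the Bergman kernel, compose kernels, and identify the result as a Toeplitz operator. This is the route of Charles [Ch] and of Ma and Marinescu [MM1, MM2]. It is followed on non-compact manifolds in [MM1, MM2], by Hsiao and Marinescu [HM], and in [ILMM].

Two works treat Toeplitz operators more directly. Adachi, Ishiki and Kanno [AIK] compute $C_0,C_1,C_2$ from the inverse of the Dirac operator, and invoke the Bergman kernel expansion to obtain integer powers of $p$. Closest to the present paper is the work of Chan, Leung, Li and Yau [CLLY]. On compact Kähler manifolds, they show that Toeplitz operators are asymptotic to differential operators. They construct these from Fedosov connections on Weyl and Bargmann–Fock bundles, and then apply Hörmander's estimate.

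### What is new

The theorem is known, and the contribution is the proof. It has two new steps.

* We approximate $P_p(gs)$, for holomorphic $s$, by an explicit finite sum whose $\bar\partial$ telescopes (Proposition 3). This gives (B) without using an integral kernel or a Fedosov connection.
* We deduce (A) from the same proposition, reversing the usual order of the two results. Only integer powers of $p$ occur in the expansions, so no parity argument is needed.

Thus one proposition replaces both the construction of an approximate reproducing kernel and the calculus of Toeplitz kernels. We use no stationary phase, almost analytic extension, resolvent analysis, finite propagation speed, or criterion for Toeplitz operators. Apart from basic Hilbert space theory and calculus, we need only Cauchy's estimates, the Cauchy–Pompeiu formula and the Landau–Kolmogorov inequality.

Several ideas are borrowed. Correcting $gs$ by a differential operator and then applying a $\bar\partial$-estimate is the strategy of [CLLY]. The commuting vector fields $D_j$ below, and the principle that $p^{-1}\partial_j$ quantizes the derivative $\partial_j\phi$ of the potential, come from Karabegov's formal theory [K]. The integration by parts is Tuynman's [Tu]. Peak sections are from [Ti], and the weight is expanded about a Gaussian as in [HKSX].

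## 2. Two estimates

Write $\hbar=1/p$, $P=P_p$ and $T_f=T_{f,p}$. Constants $C,c>0$ never depend on $p$. We assume throughout that $p$ is large, since finitely many values of $p$ can be absorbed in the constants of the theorem.

The gap is used only in the following standard lemma.

**Lemma 1.** *Every smooth compactly supported section $u$ of $L^p\otimes E$ satisfies $\|u-Pu\|\le\|\bar\partial u\|$.*

*Proof.* Take $p$ with $c_0p-c_1\ge1$. Let $\beta\in\operatorname{Dom}\bar\partial^*$ be a $(0,1)$-form, and let $\beta'$ be its orthogonal projection onto $\ker\bar\partial$. Then $\beta-\beta'$ is orthogonal to the range of $\bar\partial$, so it lies in $\ker\bar\partial^*$. Hence (1) applies to $\beta'$ and gives $\|\beta'\|\le\|\bar\partial^*\beta'\|=\|\bar\partial^*\beta\|$. Therefore
$$|\langle u-Pu,\bar\partial^*\beta\rangle|=|\langle\bar\partial u,\beta'\rangle|\le\|\bar\partial u\|\,\|\bar\partial^*\beta\|.$$
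The sections $\bar\partial^*\beta$ are dense in $\mathcal H_p^\perp$, which contains $u-Pu$. ∎

A *chart* is a coordinate ball $U$ with holomorphic frames of $L$ and $E$, where the coordinates and frames extend to a neighbourhood of $\overline U$. Let $e^{-\phi}$ be the squared length of the frame of $L$. Write $dv_X=\kappa\,d\lambda$, with $\lambda$ Lebesgue measure, and let $H$ be $\kappa$ times the matrix of $h^E$. Sections are column vectors, and for $u$ supported in $U$,
$$\langle u,v\rangle=\int_U v^*Hu\,e^{-p\phi}\,d\lambda.$$
Put $|u|_p=|u|e^{-p\phi/2}$ and $\|u\|_K^2=\int_K|u|_p^2\,d\lambda$ for $K\subset U$. These are equivalent to the intrinsic norms, uniformly in $p$.

Subscripts on $\phi$ denote derivatives. Put $\zeta_j=\phi_j=\partial\phi/\partial z_j$. For a holomorphic section $s$ on $U$ and $\alpha\in\mathbb N^n$, define
$$S_\alpha s(z)=\big[(\hbar\partial-\xi)^\alpha s(z)\big]_{\xi=\zeta(z)}
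=(\hbar\partial_w)^\alpha\big[e^{-p\zeta(z)\cdot w}s(z+w)\big]_{w=0}.\tag{2}$$
In the first expression, $\xi\in\mathbb C^n$ is held constant during the differentiation.

**Lemma 2.** *Let $K\subset U$ be compact. For $s$ holomorphic and $u$ smooth on $U$,*
$$\|S_\alpha s\|_K+\hbar^{n/2}\sup_K|S_\alpha s|_p\le C_\alpha\hbar^{|\alpha|/2}\|s\|_U,\tag{3}$$
$$\sup_K|u|_p\le C\hbar^{-n/2}\|u\|_U+C\sup_U|\bar\partial u|_p.\tag{4}$$

*Proof.* Fix $z\in K$ and put $F(w)=e^{-p\phi(z)/2-p\zeta(z)\cdot w}u(z+w)$ for $|w|\le\sqrt\hbar$. On this ball,
$$p\phi(z+w)=p\phi(z)+2p\operatorname{Re}(\zeta(z)\cdot w)+O(1).$$
So $|F(w)|$ and $|\bar\partial F(w)|$ are uniformly comparable to $|u|_p(z+w)$ and $|\bar\partial u|_p(z+w)$.

If $u=s$, then $F$ is holomorphic, and Cauchy's estimate gives
$$|S_\alpha s|_p^2(z)=\hbar^{2|\alpha|}|\partial^\alpha F(0)|^2\le C\hbar^{|\alpha|-n}\int_{|w|<\sqrt\hbar}|s|_p^2(z+w)\,d\lambda(w).$$
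Taking the supremum and the integral over $z\in K$ proves (3).

For general $u$, the Cauchy–Pompeiu formula for $t\mapsto F(tw)$ on the unit disc gives
$$|F(0)|\le\frac1{2\pi}\int_0^{2\pi}|F(e^{\sqrt{-1}\theta}w)|\,d\theta+C\sup|\bar\partial F|.$$
Averaging over $|w|<\sqrt\hbar$ and using Cauchy–Schwarz proves (4). ∎

## 3. A formula for the Bergman projection

We work in a chart $U$, and $s$ denotes a holomorphic section on $U$.

### A telescoping sum

The matrix $(\phi_{j\bar l})$ is invertible, so there is a unique frame $D_1,\dots,D_n$ of $(0,1)$ vector fields with
$$D_j\zeta_l=\delta_{jl}.$$
These fields commute, because $[D_j,D_l]$ has type $(0,1)$ and kills every $\zeta_i$.

Let $\varepsilon_j$ be the $j$-th unit multi-index. Since $(\hbar\partial-\xi)^\alpha s(z)$ is holomorphic in $(z,\xi)$, the chain rule gives
$$D_jS_\alpha s=-\alpha_jS_{\alpha-\varepsilon_j}s,\tag{5}$$
$$(\hbar\partial_j-\zeta_j)S_\alpha s=S_{\alpha+\varepsilon_j}s-\hbar\sum_l\alpha_l\,\phi_{jl}\,S_{\alpha-\varepsilon_l}s.\tag{6}$$
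By (5) and the Leibniz rule, for any smooth matrix function $g$,
$$D_j\sum_{|\alpha|\le N}\frac{D^\alpha g}{\alpha!}\,S_\alpha s=\sum_{|\alpha|=N}\frac{D^{\alpha+\varepsilon_j}g}{\alpha!}\,S_\alpha s.\tag{7}$$
Indeed, for $|\alpha|<N$, the term in which $D_j$ falls on $D^\alpha g$ cancels the term in which it falls on $S_{\alpha+\varepsilon_j}s$.

### Integration by parts

Let $a$ be a smooth matrix function with compact support in $U$, and put $\nabla_ja=H^{-1}\partial_j(Ha)$. For $v$ smooth on $U$ and $s'\in\mathcal H_p$,
$$\big\langle a(\hbar\partial_j-\zeta_j)v+\hbar(\nabla_ja)v,\;s'\big\rangle=\hbar\int_U\partial_j\big(s'^*Hav\,e^{-p\phi}\big)\,d\lambda=0.$$
Taking $v=S_\alpha s$ and using (6), we get
$$P(aS_{\alpha+\varepsilon_j}s)=-\hbar P\big((\nabla_ja)S_\alpha s\big)+\hbar\sum_l\alpha_lP\big(\phi_{jl}\,a\,S_{\alpha-\varepsilon_l}s\big).$$
Accordingly, define differential operators $R_\alpha$ by
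$$R_0a=a,\qquad R_{\alpha+\varepsilon_j}a=-\hbar R_\alpha(\nabla_ja)+\hbar\sum_l\alpha_lR_{\alpha-\varepsilon_l}(\phi_{jl}a),\tag{8}$$
where, to be definite, $j$ is the first index at which $\alpha+\varepsilon_j$ is nonzero. By induction on $|\alpha|$, the operator $R_\alpha$ is a polynomial in $\hbar$ divisible by $\hbar^{\lceil|\alpha|/2\rceil}$, and
$$P(aS_\alpha s)=P\big((R_\alpha a)s\big).\tag{9}$$

Because of this divisibility, the formal series
$$\sum_\alpha\frac1{\alpha!}R_\alpha(fD^\alpha g)=\sum_{r\ge0}\hbar^rA_r(f,g)\tag{10}$$
defines bidifferential operators $A_r$, with $A_0(f,g)=fg$. Writing $1$ for the identity matrix, put
$$B_0g=g,\qquad B_rg=-\sum_{i=1}^rA_i(1,B_{r-i}g),\qquad C_r(f,g)=\sum_{i=0}^rA_i(f,B_{r-i}g).\tag{11}$$
Then
$$C_0(f,g)=fg,\qquad C_r(1,g)=C_r(f,1)=0\quad(r\ge1).\tag{12}$$
The identity $C_r(1,g)=0$ is the definition of $B_r$. The identity $C_r(f,1)=0$ holds because (10) gives $A_r(f,1)=0$, and hence $B_r1=0$, for $r\ge1$.

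### The formula

**Proposition 3.** *Let $K\subset U$ be compact and $k\in\mathbb N$. Let $f,g$ be smooth matrix functions with $\operatorname{supp}g\subset K$, and let $s$ be holomorphic on $U$. Put*
$$\tilde g=\sum_{r\le k}\hbar^rB_rg,\qquad u=\sum_{|\alpha|\le2k}\frac{D^\alpha\tilde g}{\alpha!}\,S_\alpha s.$$
*Then*
$$\Big\|P(fu)-\sum_{r\le k}\hbar^rP\big(C_r(f,g)s\big)\Big\|\le C\hbar^{k+1}\|s\|_U,\tag{13}$$
$$\|P(gs)-u\|+\hbar^{n/2}\sup_K|P(gs)-u|_p\le C\hbar^k\|s\|_U.\tag{14}$$
*The constants are independent of $s$, and depend on $f,g$ only through bounds on finitely many derivatives.*

*Proof.* By (9), $P(fu)=P(as)$, where $a=\sum_{|\alpha|\le2k}R_\alpha(fD^\alpha\tilde g)/\alpha!$. This is a polynomial in $\hbar$ with smooth coefficients supported in $K$. For $|\alpha|>2k$, the operator $R_\alpha$ is divisible by $\hbar^{k+1}$. So (10) and (11) give $a\equiv\sum_{r\le k}\hbar^rC_r(f,g)$ modulo $\hbar^{k+1}$. This proves (13).

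The section $u$ is supported in $K$. By (7) and (3),
$$\|\bar\partial u\|+\hbar^{n/2}\sup_U|\bar\partial u|_p\le C\hbar^k\|s\|_U.$$
Lemma 1 gives $\|u-Pu\|\le C\hbar^k\|s\|_U$. By (12) and (13) with $f=1$, we also have $\|Pu-P(gs)\|\le C\hbar^{k+1}\|s\|_U$. This bounds the first term in (14). To bound the second, apply (4) to $P(gs)-u$, whose $\bar\partial$ is $-\bar\partial u$. ∎

## 4. Proof of (A)

### Peak functions

For $y$ and $z=y+w$ in a chart $U$, Taylor's formula reads
$$\phi(z)=\phi(y)+2\operatorname{Re}\big(\zeta(y)\cdot w+q_y(w)\big)+\Lambda_y(w)+\rho_y(z),$$
where
$$q_y(w)=\tfrac12\sum_{j,l}\phi_{jl}(y)w_jw_l,\qquad\Lambda_y(w)=\sum_{j,l}\phi_{j\bar l}(y)w_j\bar w_l\ge c|w|^2,\qquad|\rho_y(z)|\le C|w|^3.$$
Shrink $U$ about its centre so that $|\rho_y|\le\Lambda_y/4$ for all $y,z\in U$. The holomorphic function $\sigma_y(z)=\exp\big(p\zeta(y)\cdot w+pq_y(w)\big)$ satisfies
$$\sigma_y(y)=1,\qquad|\sigma_y|^2e^{-p\phi}=e^{-p\phi(y)}e^{-p(\Lambda_y+\rho_y)}.\tag{15}$$

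Let $y$ range over a smaller ball $V\Subset U$. Choose a smooth cutoff $\chi_y(z)=\chi(|w|)\in[0,1]$, equal to $1$ near $y$, with all supports in one compact set $K\subset U$. Let $v$ be any constant vector with $|v|e^{-p\phi(y)/2}=1$. By (15), $\|\sigma_yv\|_U\le C\hbar^{n/2}$. All estimates in this section are uniform in $y$ and $v$.

Apply Proposition 3 to $s=\sigma_yv$. By (2), with the substitution $w=\hbar\xi$,
$$S_\alpha s(y)=(\hbar\partial_w)^\alpha e^{pq_y(w)}\big|_{w=0}\,v=\partial_\xi^\alpha e^{\hbar q_y(\xi)}\big|_{\xi=0}\,v.$$
Hence $u(y)=\sum_{i\le k}\frac{\hbar^i}{i!}\big(q_y(D)^i\tilde g\big)(y)\,v$, where the coefficients of $q_y$ are held constant. For smooth $g$ supported in $K$, (14) therefore gives
$$P(g\sigma_yv)(y)=\sum_{r<k}\hbar^rM_{r,y}(g)\,v+O(\hbar^k|v|),\qquad M_{r,y}(g):=\sum_{i=0}^r\frac{\big(q_y(D)^iB_{r-i}g\big)(y)}{i!}.\tag{16}$$

### The mean value property

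Put
$$\delta=\chi_y\,e^{p\rho_y}H^{-1}H(y)\,\sigma_yv,\qquad\mu_p(y)=\kappa(y)\int\chi_ye^{-p\Lambda_y}\,d\lambda.$$
Let $s\in\mathcal H_p$. The function $s/\sigma_y$ is holomorphic on $U$, and $\chi_ye^{-p\Lambda_y}$ is invariant under $w\mapsto e^{\sqrt{-1}\theta}w$. So (15) and the mean value property on circles give
$$\langle s,\delta\rangle=e^{-p\phi(y)}\,v^*H(y)\int\frac{s}{\sigma_y}\,\chi_ye^{-p\Lambda_y}\,d\lambda=\mu_p(y)\,\langle s(y),v\rangle_{(L^p\otimes E)_y}.$$
By the reproducing property of the Bergman kernel, this says that
$$P\delta=\mu_p(y)\,P_p(\cdot,y)v.\tag{17}$$

The integral defining $\mu_p$ is Gaussian up to an exponentially small tail, so
$$\mu_p(y)=\frac{\hbar^n}{J(y)}+O(e^{-cp}),\qquad J:=\frac{\det(\phi_{j\bar l})}{\pi^n\kappa}=\det\frac{\dot R^L}{2\pi}.\tag{18}$$
For the last equality, note that $R^L=\partial\bar\partial\phi$, and that $\kappa=2^n\det(\Theta_{j\bar l})$ when $\Theta=\sqrt{-1}\sum\Theta_{j\bar l}\,dz_j\wedge d\bar z_l$.

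### The uniform expansion

We expand the factor $e^{p\rho_y}$ in $\delta$. Put
$$g_{j,y}=\chi_y\,\frac{\rho_y^{\,j}}{j!}\,H^{-1}H(y).$$
These symbols are independent of $p$, supported in $K$, and smooth in $(y,z)$. Let $N\ge1$. By (15) and $|\rho_y|\le\Lambda_y/4$,
$$\Big|\delta-\sum_{j<N}p^jg_{j,y}\sigma_yv\Big|_p\le C|p\rho_y|^Ne^{p|\rho_y|-p(\Lambda_y+\rho_y)/2}\le C(p|w|^3)^Ne^{-p\Lambda_y/8}.$$
So this remainder has $L^2$ norm $O(\hbar^{(N+n)/2})$. By (3) with $\alpha=0$, the value of its projection at $y$ is $O(\hbar^{N/2}|v|)$.

Now evaluate (17) at $y$, and apply (16) with $k=2N$ to each $g_{j,y}$. We obtain
$$\mu_p(y)P_p(y,y)=\sum_{j<N}\ \sum_{r<2N}\hbar^{r-j}M_{r,y}(g_{j,y})+O(\hbar^{N/2}).\tag{19}$$

For $N=1$ the right side is $1+O(\hbar^{1/2})$, so the left side is bounded. Hence, for every $N$, the negative powers of $\hbar$ in (19) cancel. Comparing (19) for different $N$ also shows that the coefficient of $\hbar^r$ is the same for all $N>2r$. With (18), this proves the expansion in (A) in $C^0(V)$, with the smooth coefficients
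$$b_r(y)=J(y)\sum_{j=0}^{2r}M_{r+j,y}(g_{j,y}),\qquad b_0=J\operatorname{Id}_E.$$
Asymptotic coefficients are unique, so the $b_r$ agree on overlapping charts.

### Derivatives

If $(s_i)$ is an orthonormal basis of $\mathcal H_p$, then
$$P_p(y,y)=\sum_is_i(y)s_i(y)^*\,\kappa(y)^{-1}H(y)e^{-p\phi(y)}.$$
We have $(\hbar\partial)^\alpha s=\sum_{\beta\le\alpha}\binom\alpha\beta\zeta^{\alpha-\beta}S_\beta s$. So (3) gives $|\partial^\alpha s|_p\le Cp^{|\alpha|+n/2}\|s\|$ on $V$ for $s\in\mathcal H_p$. Bessel's inequality, applied to each component of the map $s\mapsto\partial^\alpha s(y)$, then gives
$$\sum_i|\partial^\alpha s_i|_p^2\le Cp^{2|\alpha|+n}\quad\text{on }V.$$

The series $\sum_is_i(z)s_i(z')^*$ is holomorphic in $(z,\bar z')$ and converges locally uniformly by Montel's theorem, so it can be differentiated term by term. The Leibniz rule and Cauchy–Schwarz give the crude bound $\|p^{-n}P_p(y,y)\|_{C^m(V)}\le C_mp^m$.

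Put $F_k=p^{-n}P_p(y,y)-\sum_{r<k}b_r\hbar^r$. On any ball $V'\Subset V$, the Landau–Kolmogorov inequality gives
$$\|F_{k'}\|_{C^m(V')}\le C\|F_{k'}\|_{C^0(V)}^{1/2}\|F_{k'}\|_{C^{2m}(V)}^{1/2}\le C\hbar^{k'/2-m}.$$
Take $k'=2k+2m$. Since $F_k-F_{k'}=O(\hbar^k)$ in $C^m(V')$, we get $\|F_k\|_{C^m(V')}=O(\hbar^k)$. Finitely many such balls cover any compact subset of $X$. This proves (A). ∎

## 5. Proof of (B)

### The norm: (B3)

The upper bound is clear. Since $f\in\mathcal A$, its pointwise norm attains its maximum at some point $y$. Choose unit vectors $v,v'\in E_y$ with $\langle f(y)v,v'\rangle=\|f\|_\infty$, and extend them as constant vectors in a chart about $y$.

Let $\tau$ be the positive multiple of $\chi_y\sigma_y$ for which $d\nu=|\tau|^2e^{-p\phi}dv_X$ is a probability measure. By (15), the density of $\nu$ is at most $Cp^ne^{-cp|w|^2}$, so $\int|w|\,d\nu=O(\hbar^{1/2})$. In particular, $\|\tau v\|$ and $\|\tau v'\|$ are $1+O(\hbar^{1/2})$.

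Since $\bar\partial\chi_y$ vanishes near $y$, (15) also shows that $\bar\partial(\tau v)$ and $\bar\partial(\tau v')$ have norm $O(e^{-cp})$. By Lemma 1,
$$\langle T_f(\tau v),\tau v'\rangle=\langle fP(\tau v),P(\tau v')\rangle=\int\langle fv,v'\rangle_{h^E}\,d\nu+O(e^{-cp})=\|f\|_\infty+O(\hbar^{1/2}).$$
This proves the lower bound.

### The product: (B1) and (B4)

Let $f\in\mathcal A$, and suppose first that $g$ has compact support in a chart $U$. For $s\in\mathcal H_p$, apply (14) and then (13):
$$T_fT_gs=P\big(fP(gs)\big)=P(fu)+O(\hbar^k\|s\|)=\sum_{r<k}\hbar^rT_{C_r(f,g)}s+O(\hbar^k\|s\|).$$
The errors are measured in $L^2(X)$, and all these Toeplitz operators vanish on $\mathcal H_p^\perp$. So the expansion holds in operator norm, with the operators $C_r$ defined by (11) in the chart $U$.

The operators $C_r$ of two charts agree on the overlap. Indeed, let $g$ have compact support in the overlap, and let $d_r$ be the difference of the two versions of $C_r(f,g)$. If $d_r$ were the first nonzero difference, comparing the two expansions would give $\|T_{d_r}\|=O(\hbar)$, contradicting (B3).

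Thus the $C_r$ are global bidifferential operators, which gives the statement on supports. Formulas (8), (10) and (11) compute them from $\phi$ and $H$, which proves (B4).

Any $g\in\mathcal A$ is a constant plus a finite sum of symbols with compact support in charts. For constant $g$ the expansion is exact, by (12). So it holds for all $g\in\mathcal A$ by linearity. The same decomposition shows that $C_r(f,g)$ has compact support for $r\ge1$. This proves (B1).

### The commutator: (B2)

By (8), $R_{\varepsilon_j}a=-\hbar\nabla_ja$ and $R_{\varepsilon_j+\varepsilon_l}a=\hbar\phi_{jl}a+O(\hbar^2)$. For $|\alpha|\ge3$, the operator $R_\alpha$ is divisible by $\hbar^2$. Hence
$$A_1(f,g)=-\sum_j\nabla_j(fD_jg)+\tfrac12\sum_{j,l}\phi_{jl}\,fD_jD_lg,$$
and
$$C_1(f,g)=A_1(f,g)-fA_1(1,g)=-\sum_j\big(\partial_jf+[H^{-1}\partial_jH,f]\big)D_jg.$$

Now let $f,g$ be scalar. We have $2\pi\omega=\sqrt{-1}\sum_jdz_j\wedge\bar\partial\zeta_j$, and the forms $\bar\partial\zeta_j$ are dual to the fields $D_j$. Therefore $\xi_f=\sqrt{-1}\sum_j\big((\partial_jf)D_j-(D_jf)\partial_j\big)$, and
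$$C_1(f,g)-C_1(g,f)=-\sum_j\big(\partial_jf\,D_jg-\partial_jg\,D_jf\big)=\sqrt{-1}\,\{f,g\}.$$
So (B2) follows from (B1) with $k=2$. The theorem is proved. ∎

## 6. Two remarks

**A polynomial gap suffices.** Suppose that for each compact $K\subset X$ there are $C,M$ such that $\|u-Pu\|\le Cp^M\|\bar\partial u\|$ for large $p$ and all smooth $u$ supported in $K$. This is a variant of the small spectral gap condition of [HM]. Using it in place of Lemma 1 changes $\hbar^k$ to $\hbar^{k-M}$ in (14). Since $k$ is arbitrary, and the $\bar\partial$-errors in the proof of (B3) are exponentially small, the theorem still holds.

**Off-diagonal decay.** The section $u$ in Proposition 3 is supported in $\operatorname{supp}g$. So (14), (17), (18) and the expansion of $\delta$ show that $P_p(\cdot,y)v$ has $L^2$ norm $O(p^{-\infty})$ on all of $X\setminus\operatorname{supp}\chi_y$. The support of $\chi_y$ can be taken arbitrarily small. By (3), $P_p(x,y)=O(p^{-\infty})$ uniformly on compact sets disjoint from the diagonal.

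## References

[AIK] H. Adachi, G. Ishiki, S. Kanno, *Vector bundles on fuzzy Kähler manifolds*, arXiv:2210.01397.

[BBS] R. Berman, B. Berndtsson, J. Sjöstrand, *A direct approach to Bergman kernel asymptotics for positive line bundles*, Ark. Mat. 46 (2008).

[BMS] M. Bordemann, E. Meinrenken, M. Schlichenmaier, *Toeplitz quantization of Kähler manifolds and $gl(N)$, $N\to\infty$ limits*, Comm. Math. Phys. 165 (1994).

[Ca] D. Catlin, *The Bergman kernel and a theorem of Tian*, in: Analysis and Geometry in Several Complex Variables (Katata, 1997), Birkhäuser, 1999.

[Ch] L. Charles, *Berezin–Toeplitz operators, a semi-classical approach*, Comm. Math. Phys. 239 (2003).

[CLLY] K. Chan, N. C. Leung, Q. Li, Y. Yau, *Quantization of Kähler manifolds via differential operators*, arXiv:2511.16889.

[DLM] X. Dai, K. Liu, X. Ma, *On the asymptotic expansion of Bergman kernel*, J. Differential Geom. 72 (2006).

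[G] V. Guillemin, *Star products on compact pre-quantizable symplectic manifolds*, Lett. Math. Phys. 35 (1995).

[HKSX] H. Hezari, C. Kelleher, S. Seto, H. Xu, *Asymptotic expansion of the Bergman kernel via perturbation of the Bargmann–Fock model*, arXiv:1411.7438.

[HM] C.-Y. Hsiao, G. Marinescu, *Berezin–Toeplitz quantization for lower energy forms*, arXiv:1411.6654.

[ILMM] L. Ioos, W. Lu, X. Ma, G. Marinescu, *Berezin–Toeplitz quantization of non-compact manifolds*, arXiv:2605.19079.

[K] A. Karabegov, *Deformation quantizations with separation of variables on a Kähler manifold*, Comm. Math. Phys. 180 (1996).

[MM1] X. Ma, G. Marinescu, *Holomorphic Morse Inequalities and Bergman Kernels*, Progr. Math. 254, Birkhäuser, 2007.

[MM2] X. Ma, G. Marinescu, *Toeplitz operators on symplectic manifolds*, J. Geom. Anal. 18 (2008).

[S] M. Schlichenmaier, *Deformation quantization of compact Kähler manifolds by Berezin–Toeplitz quantization*, arXiv:math/9910137.

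[Ti] G. Tian, *On a set of polarized Kähler metrics on algebraic manifolds*, J. Differential Geom. 32 (1990).

[Tu] G. M. Tuynman, *Quantization: towards a comparison between methods*, J. Math. Phys. 28 (1987).

[Z] S. Zelditch, *Szegő kernels and a theorem of Tian*, Internat. Math. Res. Notices (1998), no. 6.
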